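\documentclass[11pt,leqno]{amsart}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\tO}{\widetilde O_2}
\newcommand{\tchi}{\widetilde\chi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}


\begin{document}

\begin{abstract}
Consider $H=-\Delta+V$ on $\R^2$, where $V$ is real and $|V(x)|\les\la x\ra^{-\beta}$. Erdo\u{g}an, Goldberg and Green proved that the wave operators are bounded on $L^p(\R^2)$, $1<p<\infty$, if the only obstruction at zero energy is an s-wave resonance and $\beta>6$, or an eigenvalue and $\beta>12$. We give a short proof which covers both cases, and their combination, for $\beta>6$. We show that the distorted plane waves are Fourier multipliers in the frequency variable. Near zero energy this follows from a single a priori estimate, and no expansion of the perturbed resolvent is needed.
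\end{abstract}

\title[Wave operators and distorted plane waves]{\textit{A short proof of the $L^p$ boundedness of two-dimensional wave operators with threshold obstructions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Throughout, $H_0=-\Delta$ and $H=H_0+V$ act on $L^2(\R^2)$, and $V$ is a real potential with $|V(x)|\les\la x\ra^{-\beta}$, where $\la x\ra=(1+|x|^2)^{1/2}$. For $\beta>1$ the wave operators
$$
W_\pm u=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}u
$$
exist and are complete, \cite{Ag}. They satisfy $f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*$, so their $L^p$ bounds carry dispersive and multiplier estimates over from $H_0$ to $H$.

Whether such bounds hold depends on the nonzero bounded distributional solutions of $H\psi=0$. Such a solution is an eigenfunction if $\psi\in L^2$. It is a \emph{p-wave resonance} if it lies in $L^q$ for every $q>2$ but not in $L^2$, and an \emph{s-wave resonance} if it lies in no $L^q$ with $q<\infty$. Zero is called regular when there is no such solution.

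In the regular case, boundedness for $1<p<\infty$ is due to Yajima, \cite{Y99}, and Jensen and Yajima, \cite{JY}. Erdo\u{g}an, Goldberg and Green, \cite{EGG}, obtained the same range for an s-wave resonance alone if $\beta>6$, and for an eigenvalue alone if $\beta>12$. Yajima, \cite{Y22}, gave a new proof and showed that this range holds exactly when there is no p-wave resonance, assuming $\la x\ra^2V\in L^{4/3}$ and $\la x\ra^{\sigma}V\in L^1$ for some $\sigma>8$. Recently Cheng, Miao and Yao, \cite{ChMY}, settled the endpoints $p=1,\infty$, and in doing so reproved the eigenvalue case for $\beta>8$. Our purpose is to give a short proof of the following statement, which contains the main theorem of \cite{EGG}.

\begin{theorem}\label{thm:main}
Let $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>6$, and suppose that $H$ has no p-wave resonance. Then $W_\pm$ extend to bounded operators on $L^p(\R^2)$ for every $1<p<\infty$. In particular this holds if
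\begin{enumerate}[i)]
\item the only obstruction at zero is an s-wave resonance, or
\item zero is an eigenvalue and there are no resonances.
\end{enumerate}
\end{theorem}

The proofs in \cite{EGG,Y22} start from an expansion of the perturbed resolvent at zero. It is obtained separately for each kind of obstruction by the iterated inversion scheme of Jensen and Nenciu, \cite{JN,EG}. Its terms are as large as $\log\lambda$ or $\lambda^{-2}$ at energy $\lambda^2$, and one then shows, term by term, that these singularities cancel in the wave operator. We avoid both steps. The wave operator only involves the solution $\phi$ of the Lippmann--Schwinger equation with a plane wave as datum, and this solution stays bounded at zero. To see this we append to the equation finitely many of its own consequences, normalized so that the enlarged system is injective at $\lambda=0$. Compactness then bounds $\phi$, and differentiating the system gives Mikhlin's condition.

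The closest earlier work is \cite{Y22}. From it we take the idea of writing the wave operator in terms of translations, Fourier multipliers and one singular integral $K$, which was introduced by Cornean, Michelangeli and Yajima, \cite{CMY}. We also follow \cite{Y22} in treating the free resolvent kernel as a multiplier at high energy, but we sum the whole Born series, and a Wronskian identity replaces the appeal to Fourier integral operators. The facts in Lemma~\ref{lem:zero} are known from \cite{JN,EG}, and are reproved here. The enlarged system is in the spirit of a Lyapunov--Schmidt reduction. Adding an unknown constant to an equation with logarithmic kernel is a classical device, see \cite{HM}, and pairing with zero energy solutions is used for resolvent expansions in \cite{CD}. In one dimension it is standard to work directly with generalized eigenfunctions, \cite{Wed}.

Since $W_+u=\overline{W_-\bar u}$, it is enough to consider $W_-$. We normalize the Fourier transform by $u(x)=\int e^{ix\cdot\xi}\hat u(\xi)\,d\xi$, and write $e_\xi(x)=e^{ix\cdot\xi}$ and $\lambda=|\xi|$. The outgoing free resolvent $R_0(\lambda)=(H_0-\lambda^2-i0)^{-1}$ is convolution with $h(\lambda|x|)$, where
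$$
h=\tfrac i4H_0^{(1)}=\tfrac i4J_0-\tfrac14Y_0 .
$$
We use the stationary representation of $W_-$ in the following standard form, \cite{Ag,Ka}, which involves no assumption on zero energy. For each $\xi\ne0$ the operator $I+R_0(\lambda)V$ is invertible on $\la x\ra^{\beta/2}L^2$, and if $\phi=\phi(\cdot,\xi)$ is the solution of
\begin{equation}\label{eq:LS}
\phi+R_0(\lambda)V\phi=e_\xi ,
\end{equation}
then
\begin{equation}\label{eq:stat}
W_-u(x)=\int_{\R^2}\phi(x,\xi)\hat u(\xi)\,d\xi,\qquad
u\in\cD:=\{u:\hat u\in C_c^\infty(\R^2\setminus\{0\})\}.
\end{equation}

Let $\|m\|_{M_p}$ be the norm of the Fourier multiplier $m(D)$ on $L^p(\R^2)$. This norm is submultiplicative, is invariant under dilations, and dominates $\|m\|_\infty=\|m\|_{M_2}$. Mikhlin's theorem, \cite{St}, states that for $m\in C^2(\R^2\setminus\{0\})$,
\begin{equation}\label{eq:mikhlin}
\|m\|_{M_p}\le C_p\max_{|\alpha|\le2}\ \sup_{\xi\neq0}|\xi|^{|\alpha|}|\partial^\alpha m(\xi)|,\qquad 1<p<\infty .
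\end{equation}
Beyond \eqref{eq:stat} and \eqref{eq:mikhlin}, we need only the $L^p$ boundedness of the Hilbert transform, textbook functional analysis, and standard formulas for Bessel functions, \cite{AS}.

Section~\ref{sec:res} records the expansion of the free resolvent. Sections~\ref{sec:low} and \ref{sec:high} show that $\phi(y,\cdot)$ is a multiplier at low and at high energy, and Section~\ref{sec:thmpf} deduces Theorem~\ref{thm:main}. The proofs of three elementary lemmas are collected in Section~\ref{sec:ests}.

\section{Free resolvent expansion}\label{sec:res}

Fix $s=2+\eps$, with $0<\eps<1$ so small that $\beta>2s+2$. Then $\la x\ra^{2s}V\in L^1$. We work in the Banach space
$$
X=\Big\{f\in C(\R^2):\|f\|_X:=\sup_x\la x\ra^{-s}|f(x)|<\infty\Big\}\subset\la x\ra^{\beta/2}L^2 ,
$$
on which
$$
[f_1,f_2]:=\int_{\R^2}Vf_1f_2\,dx
$$
is a bounded symmetric bilinear form. The next lemma is proved in Section~\ref{sec:ests}.

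\begin{lemma}\label{lem:kernel}
Let $k$ be radial and continuous on $\R^2\setminus\{0\}$, with $|k(x)|\le C_k(|x|^{-1}+|x|^s)$. Then $f\mapsto k*(Vf)$ is bounded on $X$ with norm $\les C_k$, and is symmetric with respect to $[\cdot,\cdot]$. It is compact if $k(x)=o(|x|^s)$ at infinity.
\end{lemma}

Let $g(t)=\frac i4-\frac1{2\pi}(\log\frac t2+\gamma)$, where $\gamma$ is Euler's constant. The series for $J_0$ and $Y_0$ give
\begin{equation}\label{eq:small}
h(t)=g(t)-\frac{t^2}4\Big(g(t)+\frac1{2\pi}\Big)+E(t),\qquad E(t)=t^4\big(E_1(t)+E_2(t)\log t\big),
\end{equation}
with $E_1,E_2$ entire. For $t\ge1$, $h(it)$ decays exponentially and
\begin{equation}\label{eq:large}
\big|\partial_t^j\big(e^{-it}h(t)\big)\big|\les t^{-\frac12-j},\qquad j\ge0 .
\end{equation}
Since $2<s<4$, it follows that
\begin{equation}\label{eq:E}
|t^jE^{(j)}(t)|+|E(it)|\les t^s,\qquad t>0,\quad j=0,1,2 .
\end{equation}
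We denote by
$$
G_0=-\frac1{2\pi}\log|x|,\qquad G_1=-\frac{|x|^2}4,\qquad G_2=\frac{|x|^2}{8\pi}(\log|x|-1),\qquad \cE(\lambda)=\frac{E(\lambda|x|)}{\lambda^2}
$$
both these functions and the corresponding convolution operators. As $g(\lambda|x|)=g(\lambda)+G_0$, formula \eqref{eq:small} becomes
\begin{equation}\label{eq:exp}
h(\lambda|x|)=g(\lambda)+G_0+\lambda^2S(\lambda),\qquad S(\lambda):=g(\lambda)G_1+G_2+\cE(\lambda).
\end{equation}
This identity also holds for $\lambda$ on the positive imaginary axis.

For a function $F$ of $\xi$ with values in a Banach space, we write $F=\tO(\lambda^a)$ if $F$ is $C^2$ on $\R^2\setminus\{0\}$ and $\|\partial_\xi^\alpha F\|\les\lambda^{a-|\alpha|}$ for $|\alpha|\le2$ and small $\lambda$. By continuity these bounds then hold on every punctured disc. Exponents add under products. Note that $g(\lambda)=\tO(\lambda^{-a})$ for every $a>0$, and that $1/g(\lambda)$ is $\tO(1)$ and tends to zero as $\lambda\to0$.

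\begin{lemma}\label{lem:smooth}
The map $\xi\mapsto\phi(\cdot,\xi)$ is $C^2$ from $\R^2\setminus\{0\}$ to $X$. Moreover $e_\xi=\tO(1)$ in $X$, and as operators on $X$,
$$
\cE(\lambda)V=\tO(\lambda^\eps),\qquad \lambda^2S(\lambda)V=\tO(\lambda).
$$
\end{lemma}

\begin{proof}
For $j\le2$ the functions $\partial_\lambda^jh(\lambda r)$ are jointly continuous and are $O(r^{-1/2}+r^{3/2})$, locally uniformly in $\lambda>0$. After division by $r^{-1}+r^s$ they are therefore continuous in $\lambda$, uniformly in $r>0$. By Lemma~\ref{lem:kernel}, $R_0(\lambda)V$ is a $C^2$ family of compact operators on $X$. Similarly, since $s>2$, the map $\xi\mapsto e_\xi\in X$ is $C^2$ with bounded derivatives. The operator $I+R_0(\lambda)V$ is injective on $X\subset\la x\ra^{\beta/2}L^2$, hence invertible on $X$, and so $\phi$ is $C^2$.

By \eqref{eq:exp}, $\cE(\lambda)V$ is $C^2$ as well, and \eqref{eq:E} gives the kernel bounds $|\partial_\lambda^j\cE(\lambda)|\les\lambda^{\eps-j}|x|^s$ for $j\le2$. The last two claims now follow from Lemma~\ref{lem:kernel}.
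\end{proof}

\section{The s-wave and eigenvalue cases}\label{sec:low}

This section contains the main step, which treats all the permitted obstructions together.

\begin{prop}\label{prop:low}
If $H$ has no p-wave resonance, then $\phi=\tO(1)$ in $X$. That is, for each $L<\infty$,
$$
|\partial_\xi^\alpha\phi(y,\xi)|\le C_L\la y\ra^s|\xi|^{-|\alpha|},\qquad y\in\R^2,\quad 0<|\xi|\le L,\quad|\alpha|\le2 .
$$
\end{prop}

The zero energy solutions enter through the spaces
\begin{align*}
\cN&=\{(\psi,a)\in X\times\C:\ \psi+G_0V\psi=a,\ \ [\psi,1]=0\},\\
\cN_0&=\{\psi\in X:\ (\psi,0)\in\cN\}.
\end{align*}
They are closed under complex conjugation, and they are finite dimensional because $G_0V$ is compact. The spectral assumption is used only through the following lemma, whose proof is in Section~\ref{sec:ests}.

\begin{lemma}\label{lem:zero}
Suppose that $H$ has no p-wave resonance, and let $0\neq\psi\in\cN_0$. Then
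$$
[\psi,x_1]=[\psi,x_2]=0\qquad\text{and}\qquad[G_2V\psi,\bar\psi]>0 .
$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
We suppress the argument $\lambda$ in $g$, $S$ and $\cE$, and regard $c:=-g[\phi,1]$ as a second unknown. By \eqref{eq:LS} and \eqref{eq:exp},
\begin{align}
\phi+G_0V\phi-c+\big\{\lambda^2SV\phi\big\}&=e_\xi,\label{eq:1}\\
[\phi,1]+\big\{c/g\big\}&=0.\label{eq:2}
\end{align}
Braces mark the terms which will be treated as perturbations. Pair \eqref{eq:1} with $\psi$, where $(\psi,a)\in\cN$. We have $[c,\psi]=0$, and by symmetry $[\phi+G_0V\phi,\psi]=a[\phi,1]=-ac/g$. After multiplication by $-g$, the result is
\begin{equation}\label{eq:3}
ac-\big\{g\lambda^2[SV\phi,\psi]\big\}=-g\,[e_\xi,\psi],\qquad(\psi,a)\in\cN .
\end{equation}
When $a=0$ we also divide this identity by $-g\lambda^2$. In that case $V\psi$ has vanishing moments of order zero and one, so expanding $|x-y|^2$ gives
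\begin{equation}\label{eq:G1}
[G_1Vf,\psi]=-\tfrac14[f,1]\,[|x|^2,\psi],\qquad f\in X,\quad\psi\in\cN_0 .
\end{equation}
The factor $g$ in $S$ is thus absorbed into $c$, and we obtain
\begin{equation}\label{eq:4}
\tfrac c4[|x|^2,\psi]+[G_2V\phi,\psi]+\big\{[\cE V\phi,\psi]\big\}=\lambda^{-2}[e_\xi,\psi],\qquad\psi\in\cN_0 .
\end{equation}

Let $(\psi,a)$ in \eqref{eq:3} run over a basis of $\cN$, and let $\psi$ in \eqref{eq:4} run over a basis of $\cN_0$. Either basis may be empty. Together with \eqref{eq:1} and \eqref{eq:2}, these equations form a linear system
\begin{equation}\label{eq:system}
\big(A+B(\lambda)\big)\Phi(\xi)=F(\xi),\qquad\Phi=(\phi,c).
\end{equation}
Here $A$ and $B(\lambda)$ are bounded operators from $X\times\C$ to $X\times\C^n$ for some $n$, the operator $B(\lambda)$ consists of the terms in braces, and $A$ does not depend on $\lambda$. By Lemma~\ref{lem:smooth} and the properties of $g$,
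\begin{equation}\label{eq:B}
B=\tO(1),\qquad\|B(\lambda)\|\to0\quad\text{as }\lambda\to0 .
\end{equation}

\emph{The right side satisfies $F=\tO(1)$.} For $(\psi,a)\in\cN$, the function $[e_\xi,\psi]=\int e^{ix\cdot\xi}V\psi\,dx$ is $C^2$ on all of $\R^2$, because $\la x\ra^2V\psi\in L^1$. It vanishes at $\xi=0$, so it is $\tO(\lambda)$. This compensates for the factor $g$ in \eqref{eq:3}. If $a=0$, its gradient at $\xi=0$ also vanishes by Lemma~\ref{lem:zero}, so it is $\tO(\lambda^2)$. This compensates for the factor $\lambda^{-2}$ in \eqref{eq:4}.

\emph{The operator $A$ is injective.} Suppose that $A(f,d)=0$. The rows \eqref{eq:1} and \eqref{eq:2} say that $(f,d)\in\cN$. By linearity, the rows \eqref{eq:3} say that $ad=0$ for every $(\psi,a)\in\cN$. Choosing $(\psi,a)=(f,d)$ gives $d=0$, so $f\in\cN_0$. The rows \eqref{eq:4} now say that $[G_2Vf,\psi]=0$ for every $\psi\in\cN_0$. Choosing $\psi=\bar f$ gives $f=0$ by Lemma~\ref{lem:zero}.

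\emph{The operator $A$ is bounded below.} Otherwise there are unit vectors $(f_j,d_j)$ with $A(f_j,d_j)\to0$. Along a subsequence, $d_j$ and $G_0Vf_j$ converge by compactness. The first row then shows that $f_j$ converges. The limit of $(f_j,d_j)$ is a unit vector in the kernel of $A$, which is impossible.

In view of \eqref{eq:B}, we have the a priori estimate
\begin{equation}\label{eq:apriori}
\|\Psi\|\les\big\|\big(A+B(\lambda)\big)\Psi\big\|,\qquad\Psi\in X\times\C,
\end{equation}
uniformly for small $\lambda$. By Lemma~\ref{lem:smooth}, $\Phi$ is $C^2$ away from the origin, so we may differentiate \eqref{eq:system}:
$$
(A+B)\,\partial^\alpha\Phi=\partial^\alpha F-\sum_{0\ne\nu\le\alpha}\binom\alpha\nu(\partial^\nu B)\,\partial^{\alpha-\nu}\Phi,\qquad|\alpha|\le2 .
$$
Applying \eqref{eq:apriori} for $|\alpha|=0,1,2$ in turn gives $\|\partial^\alpha\Phi\|\les\lambda^{-|\alpha|}$.
\end{proof}

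\section{High energy}\label{sec:high}

For large $\lambda$ the Born series for $\phi$ converges in the multiplier norm, whatever happens at zero. Fix a smooth function $\chi$ on $\R^2$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$, and put $\tchi=1-\chi$. All multiplier norms are taken in the variable $\xi$.

\begin{prop}\label{prop:high}
For each $1<p<\infty$ there is an $N$ such that
$$
\sup_{y\in\R^2}\big\|\tchi\big(\tfrac{\xi}{2N}\big)\phi(y,\xi)\big\|_{M_p}<\infty .
$$
\end{prop}

We need one bound on the free kernel, which is proved in Section~\ref{sec:ests}.

\begin{lemma}\label{lem:hankel}
For each $1<p<\infty$ there is a $\theta\in(0,\frac12]$ such that
$$
\|\tchi(\xi)h(r|\xi|)\|_{M_p}\les r^{-\theta}+r^{-\frac12},\qquad r>0 .
$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Let $k(z,\xi)=\tchi(\xi/N)h(|z||\xi|)$. By Lemma~\ref{lem:hankel} and dilation invariance, $\|k(z,\cdot)\|_{M_p}\les(N|z|)^{-\theta}+(N|z|)^{-1/2}$. Since $V\in L^1\cap L^\infty$, we can choose $N$ so that
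$$
\sup_y\int_{\R^2}\|k(y-z,\cdot)\|_{M_p}|V(z)|\,dz\le\tfrac12 .
$$
Define
$$
m_0(y,\xi)=e^{iy\cdot\xi},\qquad m_{j+1}(y,\xi)=-\int_{\R^2}k(y-z,\xi)V(z)m_j(z,\xi)\,dz .
$$
The operator $m_0(y,D)$ is a translation. By induction and Minkowski's inequality, both $|m_j(y,\xi)|$ and $\|m_j(y,\cdot)\|_{M_p}$ are at most $2^{-j}$. So $m=\sum_jm_j$ satisfies $\|m(y,\cdot)\|_{M_p}\le2$ for all $y$. For $|\xi|\ge2N$ the function $m(\cdot,\xi)$ is a bounded solution of \eqref{eq:LS}, and hence equals $\phi(\cdot,\xi)$. Multiplying by $\tchi(\frac\xi{2N})$ proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:thmpf}

It remains to pass from the multipliers $\phi(y,\cdot)$ to the wave operator. The following lemma is from \cite{CMY}, and its reduction to the Hilbert transform follows \cite{Y22}.

\begin{lemma}\label{lem:K}
Let $1<p<\infty$. For $f\in L^p$ with $\hat f\in C_c(\R^2\setminus\{0\})$, the function
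$$
Kf(x)=\int_{\R^2}h(|x||\xi|)\hat f(\xi)\,d\xi
$$
satisfies $\|Kf\|_p\les\|f\|_p$.
\end{lemma}

\begin{proof}
For $\delta>0$ let $\mu$ be the square root of $|x|^2+i\delta$ with $\operatorname{Im}\mu>0$. The function $h(\mu|\cdot|)\in L^1\cap L^2$ is the convolution kernel of $(H_0-\mu^2)^{-1}$, so $\int h(\mu|\xi|)e^{-iy\cdot\xi}d\xi=(|y|^2-\mu^2)^{-1}$. By Parseval's identity,
$$
K_\delta f(x):=\int_{\R^2}h(\mu|\xi|)\hat f(\xi)\,d\xi
=\frac1{4\pi^2}\int_{\R^2}\frac{f(y)\,dy}{|y|^2-\mu^2}
=\frac1{4\pi}\int_0^\infty\frac{f_*(t)\,dt}{t-|x|^2-i\delta},
$$
where $f_*(t)$ is the mean of $f$ over the circle $|y|^2=t$. In the variable $t$, Lebesgue measure on $\R^2$ becomes $\pi\,dt$, and $\pi\|f_*\|_{L^p(0,\infty)}^p\le\|f\|_p^p$ by Jensen's inequality. Convolution with $(t+i\delta)^{-1}$ is bounded on $L^p(\R)$ uniformly in $\delta$, by the theorem of M.~Riesz on the Hilbert transform. Hence $\|K_\delta f\|_p\les\|f\|_p$. As $\delta\to0$ we have $K_\delta f(x)\to Kf(x)$ for $x\ne0$, and Fatou's lemma finishes the proof.
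\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $1<p<\infty$ and take $N$ from Proposition~\ref{prop:high}. By Proposition~\ref{prop:low} and \eqref{eq:mikhlin}, the multiplier $\chi(\frac\xi{2N})\phi(y,\xi)$ has norm $\les\la y\ra^s$. Adding the high energy part, we get
$$
\|\phi(y,\cdot)\|_{M_p}\les\la y\ra^s .
$$
For $u\in\cD$ let $u_y=\phi(y,D)u$, so that $\hat u_y(\xi)=\phi(y,\xi)\hat u(\xi)$. Substituting \eqref{eq:LS} into \eqref{eq:stat} gives
\begin{align*}
W_-u(x)&=u(x)-\int_{\R^2}V(y)\int_{\R^2}h(|x-y||\xi|)\,\phi(y,\xi)\hat u(\xi)\,d\xi\,dy\\
&=u(x)-\int_{\R^2}V(y)\,(Ku_y)(x-y)\,dy .
\end{align*}
Fubini's theorem applies because $\xi$ ranges over a compact subset of $\R^2\setminus\{0\}$, on which the integrand is $O(|x-y|^{-1/2}\la y\ra^{s-\beta})$. By Minkowski's inequality and Lemma~\ref{lem:K},
$$
\|W_-u\|_p\les\|u\|_p+\int_{\R^2}|V(y)|\,\|u_y\|_p\,dy\les\big(1+\|\la y\ra^sV\|_1\big)\|u\|_p .
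$$
Since $\cD$ is dense in $L^2\cap L^p$, the theorem follows.
\end{proof}

\begin{rmk}
If there is a p-wave resonance $\psi$, then $V\psi$ has a nonzero first moment and the right side of \eqref{eq:4} has size $\lambda^{-1}$. The argument has to fail in that case, since for rapidly decaying $V$ the wave operators are then unbounded for $p>2$, \cite{Y22}. We do not reprove that result, or the endpoint results of \cite{ChMY}.
\end{rmk}

\section{Integral estimates}\label{sec:ests}

We close with the three postponed proofs.

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
For $R\ge1$ write $k=k_1+k_2$, where $k_1$ is the restriction of $k$ to $|x|\le R$, and let $\|f\|_X\le1$. Since $k_1\in L^1$ and $\|Vf\|_\infty\les1$, the functions $k_1*(Vf)$ are $O(\|k_1\|_1)$ and uniformly equicontinuous. They form a precompact subset of $X$, by the Arzel\`a--Ascoli theorem and the decay of the weight $\la x\ra^{-s}$. Next, $|x-y|^s\les\la x\ra^s\la y\ra^s$ and $\la y\ra^{2s}V\in L^1$. So $k_2*(Vf)$ is continuous by dominated convergence, and
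$$
\|k_2*(Vf)\|_X\les\sup_{|z|>R}|z|^{-s}|k(z)| .
$$
Taking $R=1$ gives boundedness, and letting $R\to\infty$ gives compactness. Symmetry follows from Fubini's theorem, which is justified by the same bounds applied to $|k|$ and $|V|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
Put $f=V\psi$. Then $\int f=0$ and $|f(y)|\les\la y\ra^{s-\beta}$, where $\beta-s>4$. Also $\psi=-G_0f$, so $f\ne0$ and $\Delta\psi=f$, that is, $H\psi=0$. With $b=\int yf(y)\,dy\in\C^2$, we have for $|x|\ge1$
$$
2\pi\psi(x)=-\frac{b\cdot x}{|x|^2}+\int_{\R^2}\Big(\log\frac{|x-y|}{|x|}+\frac{x\cdot y}{|x|^2}\Big)f(y)\,dy .
$$
If we identify $\R^2$ with $\C$, the expression in parentheses is $\log|1-\zeta|+\operatorname{Re}\zeta$ with $\zeta=y/x$. It is $O(|y|^2/|x|^2)$ outside the disc $|y-x|<|x|/2$. Its absolute value has integral $O(|x|^2)$ over that disc, where $|f|\les|x|^{-4}$. Therefore
$$
2\pi\psi(x)=-\frac{b\cdot x}{|x|^2}+O(|x|^{-2}).
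$$
As $\psi$ is continuous, it would be a p-wave resonance if $b\ne0$. Hence $b=0$, which is the first claim.

For the second claim, consider
$$
\Theta(t)=\int_{\R^2}\bar f\,(H_0+t)^{-1}f\,dx=4\pi^2\int_{\R^2}\frac{|\hat f(\xi)|^2}{|\xi|^2+t}\,d\xi,\qquad t>0 .
$$
This function is convex and strictly decreasing. Insert the expansion \eqref{eq:exp} with $\lambda=i\sqrt t$. The two terms containing $g$ contribute nothing, since $\int f=0$ and $b=0$. By \eqref{eq:E},
$$
\Theta(t)=[G_0V\psi,\bar\psi]-t\,[G_2V\psi,\bar\psi]+O(t^{s/2}).
$$
Since $s>2$, $\Theta$ extends continuously to $t=0$ and has right derivative $-[G_2V\psi,\bar\psi]$ there. By convexity this derivative is at most $\Theta(1)-\Theta(0)<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hankel}]
Let $1<q<\infty$. The functions
$$
J_0(|\xi|)=\frac1{2\pi}\int_{S^1}e^{i\omega\cdot\xi}\,d\omega,\qquad
J_0'(|\xi|)=\sum_{j=1}^2\frac{\xi_j}{|\xi|}\,\frac1{2\pi}\int_{S^1}i\omega_je^{i\omega\cdot\xi}\,d\omega
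$$
are $L^q$ multipliers, since the integrals are Fourier transforms of finite measures and \eqref{eq:mikhlin} applies to $\xi_j/|\xi|$. The Wronskian relation $J_0Y_0'-J_0'Y_0=2/(\pi t)$ can be written as $1=2\pi t(\bar hJ_0'-\bar h'J_0)$. Multiplying by $wh$, where $w(t)=(t/\la t\ra)^{1/2}$, gives
$$
wh=b_1J_0'-b_0J_0,\qquad b_1=2\pi tw\,h\bar h,\qquad b_0=2\pi tw\,h\bar h' .
$$
Both coefficients satisfy $|t^jb_\ell^{(j)}(t)|\les1$ for $j\le2$. For $t\le1$ this holds because $w$ absorbs the logarithms in \eqref{eq:small}. For $t\ge1$ it follows from \eqref{eq:large}, because the factors $e^{it}$ and $e^{-it}$ cancel. By \eqref{eq:mikhlin}, $(wh)(|\xi|)$ is an $L^q$ multiplier. Now write
$$
m_r(\xi):=\tchi(\xi)h(r|\xi|)=(wh)(r|\xi|)\cdot\tchi(\xi)\big(1+r^{-2}|\xi|^{-2}\big)^{1/4}.
$$
Dilation invariance for the first factor and \eqref{eq:mikhlin} for the second give $\|m_r\|_{M_q}\les1+r^{-1/2}$. Also $\|m_r\|_{M_2}\les r^{-1/2}$, since $|h(t)|\les t^{-1/2}$ for all $t>0$. Choose $q$ and $\theta\in(0,\frac12]$ with $\frac1p=\frac{1-2\theta}q+\theta$. The Riesz--Thorin theorem yields
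\[
\|m_r\|_{M_p}\les\big(1+r^{-\frac12}\big)^{1-2\theta}r^{-\theta}\les r^{-\theta}+r^{-\frac12}.\qedhere
\]
\end{proof}

\end{document}
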